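\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}

\title{The spectrum of the square Thue--Morse Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Liu and Lv showed that the spectrum $\Sigma_\lambda$ of the Thue--Morse Hamiltonian, a set of zero Lebesgue measure, has Hausdorff dimension one. We apply their splitting of the trace recursion to the square Thue--Morse Hamiltonian on $\Z^2$, whose spectrum is $\Sigma_\lambda+\Sigma_\lambda$, and prove that at every coupling
\[
\Sigma_\lambda+\Sigma_\lambda=\overline{\operatorname{int}(\Sigma_\lambda+\Sigma_\lambda)}.
\]
This set is a single interval when $|\lambda|$ is small. When $|\lambda|\ge\sqrt3$, it is the union of a Cantorval and at most three intervals. For the continuum model with arbitrary bounded tile potentials, the spectrum contains a half-line.
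\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Main Results}

A one-dimensional Schr\"odinger operator whose potential is aperiodic and generated by a primitive substitution has a spectrum of zero Lebesgue measure \cite{BG93,LTWW02,Lenz02}. Much less is known in two dimensions. The basic models there are separable: the potential is $v_1(m)+v_2(n)$, and the spectrum is the sum of two one-dimensional spectra. Such a sum may be a Cantor set, an interval, or something in between \cite{MO94}. Following \cite{DEG15}, we call a compact subset of $\R$ a \emph{Cantorval} if it is the closure of its interior and has uncountably many connected components, none of which is isolated. The problem is to decide which structure occurs for a given substitution and coupling.

Most of the known results concern the square Fibonacci Hamiltonian. Its spectrum is an interval at weak coupling, by the thickness estimates of Damanik and Gorodetski \cite{DG11}. At strong coupling it is a Cantor set of zero measure, since the dimension of the one-dimensional spectrum tends to zero \cite{DEGT08}. The survey \cite{DEG15} discusses a conjectured Cantorval regime between the two. Fillman, Takahashi and Yessen \cite{FTY16} found a mixture of intervals and Cantor sets in a tridiagonal version of the model. In the continuum, the Bethe--Sommerfeld property (the spectrum contains a half-line) holds for periodic potentials \cite{P08}. It was established for separable Fibonacci potentials with constant tiles in \cite{DFG21,FT23}.

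The spectrum $\Sigma_\lambda$ of the Thue--Morse Hamiltonian behaves differently. Liu and Qu \cite{LQ15} bounded its Hausdorff dimension from below uniformly in the coupling, and Liu and Lv \cite{LL26} recently proved that
\[
\dim_H\Sigma_\lambda=1.
\]
The dimension argument for Cantor spectrum in the plane therefore fails. However, full dimension does not force a sum to contain an interval, or even to have positive measure. Newhouse's gap lemma does not apply to $\Sigma_\lambda$ either, because this set has thickness zero (see Lemma \ref{edge}). Numerical work on the model can be found in \cite{PEF15}. To our knowledge, it was not known whether $\Sigma_\lambda+\Sigma_\lambda$ has an interior point for any $\lambda\ne0$.

Let $\tau(a)=ab$, $\tau(b)=ba$, and let $w\in\{a,b\}^{\Z}$ be a two-sided Thue--Morse sequence. For $\lambda\ne0$, put $v_\lambda(n)=\lambda$ if $w(n)=a$ and $v_\lambda(n)=-\lambda$ if $w(n)=b$. Define
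\[
(H_\lambda\psi)(n)=\psi(n+1)+\psi(n-1)+v_\lambda(n)\psi(n),\qquad \Sigma_\lambda=\sigma(H_\lambda).
\]
The \emph{square Thue--Morse Hamiltonian} is $H_{\lambda_1}\otimes I+I\otimes H_{\lambda_2}$ on $\ell^2(\Z^2)$. Its spectrum is $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$. Throughout, we write
\[
\Lambda=\sqrt{1+\lambda^2},\qquad \Lambda_j=\sqrt{1+\lambda_j^2}.
\]

We need some standard facts, for which see \cite{LQ15}. Let $x_n(E)$ be the trace of the transfer matrix over $\tau^n(a)$. Then
\begin{equation}\label{rec}
x_{n+1}=x_{n-1}^2(x_n-2)+2,\qquad n\ge2,
\end{equation}
with $x_1=E^2-\lambda^2-2$ and $x_2=x_1^2-2-4\lambda^2$. By Floquet theory, $\sigma_n=\{E:|x_n(E)|\le2\}$ is a union of $2^n$ \emph{bands of level $n$} with disjoint interiors, and $x_n$ maps each band bijectively onto $[-2,2]$. The zeros of $x_n$ are real and simple, and its critical values lie in $\R\setminus(-2,2)$. The sets $\sigma_n\cup\sigma_{n+1}$ decrease with $n$, and
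\begin{equation}\label{approx}
\Sigma_\lambda=\bigcap_{n\ge1}(\sigma_n\cup\sigma_{n+1}).
\end{equation}

Our first theorem shows that the square model never has Cantor spectrum.

\begin{thm}\label{main}
For all $\lambda_1,\lambda_2\ne0$, the set $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ is the closure of its interior. More precisely, it has a dense subset, open in $\R$, at every point $E$ of which
\[
\dim_H\bigl(\Sigma_{\lambda_1}\cap(E-\Sigma_{\lambda_2})\bigr)=1.
\]
\end{thm}

The next two theorems describe the weak and strong coupling regimes.

\begin{thm}\label{weak}
There is $\lambda_0>0$ such that, for $0<|\lambda_1|,|\lambda_2|<\lambda_0$,
\[
\Sigma_{\lambda_1}+\Sigma_{\lambda_2}=[-\Lambda_1-\Lambda_2-2,\ \Lambda_1+\Lambda_2+2].
\]
\end{thm}

\begin{thm}\label{strong}
Let $|\lambda|\ge\sqrt3$. Every isolated component of $\Sigma_\lambda+\Sigma_\lambda$ contains one of the points $0,\pm2\Lambda$. After the removal of these at most three intervals, what remains is a Cantorval.
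\end{thm}

For the continuum model, choose lengths $\ell_a,\ell_b>0$ and real functions $f_a\in L^\infty(0,\ell_a)$, $f_b\in L^\infty(0,\ell_b)$. Concatenating $f_a$ and $f_b$ along $w$ gives a \emph{Thue--Morse potential} on $\R$.

\begin{thm}\label{cont}
For any two Thue--Morse potentials $V_1,V_2$ on $\R$, the spectrum of $-\Delta+V_1(\xi_1)+V_2(\xi_2)$ on $L^2(\R^2)$ contains a half-line.
\end{thm}

\noindent\textbf{Remark.} Theorems \ref{main}, \ref{weak} and \ref{cont} give the same topological conclusions in every dimension $d\ge2$. Indeed, adding a further compact summand preserves the property of being the closure of the interior. It also turns an interval into an interval, provided the gaps of the summand are shorter than that interval. Adding any nonempty set preserves the property of containing a half-line.

\subsection{Sketch of the main ideas}

The key idea is taken from \cite{LL26}. There the variable $y_n=x_n-x_{n-1}^2+2$ is used to write \eqref{rec} as
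\begin{equation}\label{split}
x_{n+1}=x_n^2-2+y_{n+1},\qquad y_{n+1}=(2-x_n)y_n.
\end{equation}
While the deviation $y_n$ is small, $x_n$ is close to $2\cos\theta_n$ for an angle that doubles at each step, and $y_n$ is multiplied by about $4\sin^2(\theta_n/2)$. Liu and Lv iterate in blocks and keep the subintervals on which a block reduces the deviation. The construction can then be restarted on each of them.

An energy $E$ belongs to $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ if one number $t$ controls two deviations, the one at $t$ and the one at $E-t$. In \cite{LL26} the good subintervals come from a central limit theorem, which supplies at most about half of all subintervals. Two such families need not meet, so that selection is not enough here.

We use instead the zero of the multiplier. If the angle is within $2^{-K}$ of that zero, the next $K$ steps multiply the deviation by at most $C^K2^{-K^2/2}$. On the other hand, $K$ arbitrary steps multiply it by at most $C^K$. So we let the two deviations take turns. In one block we choose the subinterval to suit the first and accept whatever happens to the second, and in the next block we exchange their roles. The quadratic gain outweighs the linear loss, and both deviations tend to zero. Only open conditions are used at the start, so the argument works for a whole interval of energies $E$.

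The gaps in Theorem \ref{strong} come from the opposite regime of \eqref{split}. At an endpoint of a gap of $\Sigma_\lambda$, other than $\pm\Lambda\pm1$, the deviation tends to infinity. Near such a point the spectrum is confined to a very sparse sequence of scales, and finitely many sums of such sets cannot fill an interval.

\subsection{Some remarks}

The fast decay of the deviation near a point where $x_n=2$ appears in \cite{LL26}, where it provides the initial band. It is also related to the regular germs of \cite{LQ15}. Here we use it in every block. As a by-product, Theorem \ref{main} contains the equality $\dim_H\Sigma_\lambda=1$, with a proof that needs no limit theorem.

The planar map $\Phi$ of Section \ref{s2} was used inside the unit disk by Pilatowsky-Cameo, Choi and Ho \cite{PCH25} for Thue--Morse products in $\mathrm{SU}(2)$. The plan of proving that two Cantor sets meet by returning to a fixed family of relative positions is in the spirit of Moreira and Yoccoz \cite{MY01}. The gap endpoints in Section \ref{s5} turn out to be energies of type II or III in the sense of Liu, Qu and Yao \cite{LQY15}, who first studied these unbounded trace orbits.

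We do not locate the transition between Theorems \ref{weak} and \ref{strong}, and we do not decide whether the three exceptional components are in fact isolated.

\subsection{Structure of the paper}

In Sect.~2 we turn intervals of energies into plane curves. Sect.~3 estimates the deviation of a curve under iteration. In Sect.~4 we build a nested structure that controls two curves at once. Sect.~5 describes the spectrum near the endpoints of its gaps. The four theorems are proved in Sect.~6.

\section{From trace polynomials to curves}\label{s2}

Fix $\lambda\ne0$ and write $\Sigma=\Sigma_\lambda$. With $X_n=2-x_n$, we have
\begin{equation}\label{X}
X_{n+1}=x_{n-1}^2X_n\quad(n\ge2),\qquad X_2=\bigl((\Lambda+1)^2-E^2\bigr)\bigl(E^2-(\Lambda-1)^2\bigr).
\end{equation}
Let
\[
\Omega=\{X_2\ge0\}=\{E:\Lambda-1\le|E|\le\Lambda+1\}.
\]
On $\Omega$ we have $X_n\ge0$ for all $n\ge2$. As in \cite{LQY15}, a zero of some $x_k$, $k\ge1$, is called an energy of \emph{type I}.

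\begin{prop}\label{basic}
(i) $\Sigma=-\Sigma$, and $\Sigma$ and all $\sigma_n$ are contained in $\Omega$.

(ii) If $x_n(E)=2$ for some $n\ge2$, then $E\in\Sigma$. In particular, $\Sigma$ contains the four points $\pm\Lambda\pm1$ and all energies of type I. The latter satisfy $X_2>0$.

(iii) The maximal length of a band of level $n$ tends to zero.

(iv) The energies of type I are dense in $\Sigma$, and each is a limit of points of $\Sigma$ from both sides. Hence $\Sigma$ has no isolated points.
\end{prop}

\begin{proof}
(i) Each $x_n$ is even, and $\sigma_1=\{\lambda^2\le E^2\le\lambda^2+4\}$ and $\sigma_2$ lie in $\Omega$. Now use the monotonicity of $\sigma_n\cup\sigma_{n+1}$.

(ii) By \eqref{X}, $X_n(E)=0$ implies $X_m(E)=0$ for all $m\ge n$, and $x_k(E)=0$ implies $X_{k+2}(E)=0$. Apply \eqref{approx}. At a zero of $X_2$ we have $x_1=\pm2\Lambda$ and $x_n=2$ for $n\ge2$, so such a point is not of type I.

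(iii) The measure of $\sigma_n\cup\sigma_{n+1}$ decreases to that of $\Sigma$, which is zero.

(iv) Every band contains an energy of type I, so density follows from (iii) and \eqref{approx}. Let $e$ be of type I and $n$ large. Then $x_n(e)=2$ and $x_n\le2$ near $e$. Thus two bands of level $n$ meet at $e$, and each has a point of $\Sigma$ in its interior.
\end{proof}

For $E\in\Omega$ and $n\ge2$, define
\begin{equation}\label{z}
p_2=\tfrac12\sqrt{X_2},\qquad p_{n+1}=x_{n-1}p_n,\qquad z_n=\tfrac12x_{n-1}+ip_n,\qquad \rho_n=|z_n|^2-1.
\end{equation}
Then $4p_n^2=X_n$, and a direct computation gives
\begin{equation}\label{Phi}
z_{n+1}=\Phi(z_n),\qquad \Phi(z)=z^2+1-|z|^2,
\end{equation}
\begin{equation}\label{rho}
4\rho_n=x_{n-1}^2-x_n-2,\qquad \rho_{n+1}=X_n\rho_n,\qquad \rho_2=\lambda^2.
\end{equation}
Thus $\rho_n=-y_n/4\ge0$. Equation \eqref{Phi} is the splitting \eqref{split} with the Chebyshev dynamics unfolded to the doubling map of the unit circle.

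\begin{lemm}\label{member}
If $E\in\Omega$ and $\rho_n(E)\to0$, then $E\in\Sigma$.
\end{lemm}

\begin{proof}
Suppose $\rho_n(E)\le1$. We know that $x_n(E)\le2$. If $x_n(E)<-2$, then \eqref{rho} gives $x_{n-1}(E)^2<4$. So $E\in\sigma_{n-1}\cup\sigma_n$ for all large $n$.
\end{proof}

In the coordinates $z=\sqrt{1+r}\,e^{i\theta}$, with $|r|<1/2$, the map $\Phi$ lifts to
\begin{equation}\label{F}
F(\theta,r)=\Bigl(2\theta+\operatorname{Im}\log\bigl(1+r(1-e^{-2i\theta})\bigr),\ 4r(1+r)\sin^2\theta\Bigr).
\end{equation}
Note that $F$ preserves the condition $\theta\in\pi\Z$.

By a \emph{curve} we mean a $C^1$ map $\gamma=(\theta,r)$ from an interval to $\R^2$ whose \emph{speed} $|\dot\theta|$ does not vanish. Its \emph{deviation} is the function
\[
D=|r|+|\dot r/\dot\theta|,
\]
which does not depend on the parametrization. We write $\gamma_n=(\theta_n,r_n)=F^n\circ\gamma$, and $D_n$ for the deviation of $\gamma_n$.

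\begin{lemm}\label{germ}
Let $e$ be of type I. For some $N$, the map $t\mapsto z_N(e+t)$ defines, near $t=0$, a curve with $\theta(0)=0$ and $D(0)=0$.
\end{lemm}

\begin{proof}
Let $k$ be minimal with $x_k(e)=0$, and put $N=k+3$. The function $p_{k+2}=p_2x_1\cdots x_k$ is smooth near $e$ and has a simple zero there. Since $|z_{k+2}|\ge1$, we have $x_{k+1}(e)\ne0$, so $p_N$ also has a simple zero at $e$. Moreover $z_N(e)=1$. Hence we may take $\theta(0)=0$, and then $\dot\theta(0)=p_N'(e)\ne0$. Finally, $\rho_N=4p_{k+2}^2\rho_{k+2}$ vanishes to second order at $e$.
\end{proof}

\section{Curves with small deviation}

\begin{lemm}\label{step}
At a parameter where $D\le1/10$, we have
\begin{equation}\label{one}
\Bigl|\frac{\dot\theta_1}{2\dot\theta}-1\Bigr|\le\frac54D,\qquad D_1\le10\,|\sin\theta|\,D.
\end{equation}
Consequently, at a parameter where $D_0+\dots+D_{n-1}\le1/10$,
\begin{equation}\label{speed}
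2^{n-1}|\dot\theta|\le|\dot\theta_n|\le2^{n+1}|\dot\theta|.
\end{equation}
\end{lemm}

\begin{proof}
Differentiating \eqref{F} gives
\[
|\dot\theta_1-2\dot\theta|\le\frac{2|\dot r|+2|r\dot\theta|}{1-2|r|}\le\frac52D|\dot\theta|.
\]
This is the first inequality, and it implies $|\dot\theta_1|\ge\frac74|\dot\theta|$. Next, $|r_1|\le4.4\,|r\sin\theta|$ and
\[
|\dot r_1|=\bigl|4(1+2r)\dot r\sin^2\theta+8r(1+r)\dot\theta\sin\theta\cos\theta\bigr|
\le\bigl(4.8|\dot r|+8.8|r\dot\theta|\bigr)|\sin\theta|.
\]
Therefore $D_1\le(9.5|r|+2.8|\dot r/\dot\theta|)|\sin\theta|$. For \eqref{speed}, note that a product of factors $1+\eta_i$ with $\sum|\eta_i|\le1/8$ lies in $[1/2,2]$.
\end{proof}

For $M\ge1$, set
\[
A(M)=\sum_{n\ge0}(20M)^n2^{-n^2/2}.
\]
The next lemma is the source of all the contraction that we use.

\begin{lemm}\label{zoom}
Let $k\ge0$ be an integer, and let $\gamma$ be a curve on an interval $J$ with $|J|\le2^{-k}$. Suppose that its speed is at most $M$, that $D\le1/(10A(M))$ on $J$, and that $\theta(t_0)\in\pi\Z$ for some $t_0\in J$. Then, for $0\le n\le k$, inequality \eqref{speed} holds on $J$, and
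\begin{equation}\label{quad}
D_n\le(20M)^n2^{-n^2/2}D\le A(M)D.
\end{equation}
\end{lemm}

\begin{proof}
We show by induction on $n\le k$ that
\[
D_n\le D\prod_{i=0}^{n-1}\bigl(20M\,2^{i-k}\bigr)\quad\text{on }J.
\]
This implies \eqref{quad}, because $\sum_{i<n}(k-i)\ge n^2/2$.

Assume the claim up to some $n<k$. Then $D_0+\dots+D_n\le1/10$, so \eqref{speed} holds up to $n+1$. Since $\theta_n(t_0)\in\pi\Z$, we get $|\sin\theta_n|\le2M\,2^{n-k}$ on $J$. The claim for $n+1$ now follows from \eqref{one}.
\end{proof}

\section{Nested structure for a pair of curves}

\begin{prop}\label{pair}
For every $M\ge1$ there is $\delta(M)>0$ with the following property. Let $\gamma^1,\gamma^2$ be curves on $[0,1]$ with speeds in $[M^{-1},M]$ and deviations at most $\delta(M)$. Then
\[
\mathcal T=\{t\in[0,1]:r^1_n(t)\to0\text{ and }r^2_n(t)\to0\}
\]
has Hausdorff dimension one. In particular, it is not empty.
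\end{prop}

\begin{proof}
Fix integers $q\ge1$ and $L$ with $2^L\ge2\pi M$. For an integer $K\ge L$, put $P=qK$ and $S=P+L+K$. Since $S$ is linear in $K$, we can choose $K$ so large that
\begin{equation}\label{K}
10^{2S}(40M)^K2^{-K^2/2}\le\tfrac12.
\end{equation}
Define $\delta=\delta(M,q)$ by
\begin{equation}\label{delta}
4S\,10^{2S}\delta=\frac1{10A(2M)},
\end{equation}
and suppose that both deviations are at most $\delta$.

We construct families $\mathcal J_k$ of closed intervals of length $2^{-kS}$ with disjoint interiors. We start from $\mathcal J_0=\{[0,1]\}$, and each member of $\mathcal J_k$ will contain $2^P$ members of $\mathcal J_{k+1}$. For a chain $J_0\supset J_1\supset\cdots$ with $J_i\in\mathcal J_i$, put $\Delta^j_i=\sup_{J_i}D^j_{iS}$. We require that
\begin{equation}\label{turns}
\Delta^j_{i+1}\le
\begin{cases}
\frac12\,10^{-S}\Delta^j_i,& j\equiv i\pmod2,\\[1mm]
10^S\Delta^j_i,&\text{otherwise}.
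\end{cases}
\end{equation}

Suppose that $\mathcal J_0,\dots,\mathcal J_k$ have been constructed, and take $J_k\in\mathcal J_k$. Two consecutive inequalities in \eqref{turns} gain a factor $1/2$, so
\[
\Delta^j_i\le10^S2^{-\lfloor i/2\rfloor}\delta\qquad(i\le k,\ j=1,2).
\]
Iterating \eqref{one}, we find that on $J_k$
\begin{equation}\label{small}
D^j_n\le10^S\Delta^j_i\le10^{2S}2^{-\lfloor i/2\rfloor}\delta
\qquad\bigl(iS\le n\le(i+1)S,\ i\le k\bigr).
\end{equation}
By \eqref{delta}, the sum of $D^j_n$ over $n<(k+1)S$ is at most $1/(10A(2M))$. Thus \eqref{speed} yields, on $J_k$,
\begin{equation}\label{speeds}
\frac{2^n}{2M}\le|\dot\theta^j_n|\le2M\,2^n\qquad\bigl(n\le(k+1)S,\ j=1,2\bigr).
\end{equation}

Let $j\in\{1,2\}$ have the parity of $k$, and put $n=kS+P+L$. Divide $J_k$ into $2^P$ equal intervals, and let $J'$ be one of them. By \eqref{speeds}, the interval $\theta^j_n(J')$ has length at least $2^L/(2M)\ge\pi$. Hence $\theta^j_n(t_0)\in\pi\Z$ for some $t_0\in J'$. Choose a closed interval $J''\subset J'$ of length $2^{-(k+1)S}$ that contains $t_0$, and put it into $\mathcal J_{k+1}$.

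The curve $t\mapsto\gamma^j_n(2^{-n}t)$ is defined on $2^nJ''$, an interval of length $2^{-K}$, and has speed at most $2M$. Lemma \ref{zoom}, \eqref{small} and \eqref{K} show that on $J''$
\[
D^j_{(k+1)S}\le(40M)^K2^{-K^2/2}\,10^S\Delta^j_k\le\tfrac12\,10^{-S}\Delta^j_k.
\]
This is the first case of \eqref{turns}. The second case is contained in \eqref{small}, so the induction is complete.

By \eqref{small}, the nonempty compact set $\bigcap_k\bigcup_{J\in\mathcal J_k}J$ is contained in $\mathcal T$. Give each member of $\mathcal J_k$ the mass $2^{-kP}$. An interval of length at most $2^{-kS}$ meets at most three of them. The mass distribution principle therefore gives
\begin{equation}\label{dim}
\dim_H\mathcal T\ge\frac PS\ge\frac q{q+2}.
\end{equation}

It remains to remove the dependence of $\delta$ on $q$. Set $\delta(M)=\delta(M,1)$ and carry out the construction with $q=1$. Restrict $\gamma^1_{kS},\gamma^2_{kS}$ to a member of $\mathcal J_k$, and reparametrize them affinely by $[0,1]$. Their speeds lie in $[(2M)^{-1},2M]$, and their deviations tend to zero as $k\to\infty$. For any $q$, these deviations are eventually below $\delta(2M,q)$. Hence \eqref{dim} holds for every $q$.
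\end{proof}

\section{Endpoints of gaps}\label{s5}

We return to $\Sigma=\Sigma_\lambda$ with $\lambda\ne0$ arbitrary. The following lemma is proved in the subsection below.

\begin{lemm}\label{edge}
Let $e\in\Sigma\setminus\{\pm\Lambda\pm1\}$, and suppose that $(e-g,e)\cap\Sigma=\emptyset$ for some $g>0$. Then there are $C,\eta>0$ and positive numbers $h_i$ with $h_{i+1}/h_i\to0$ such that
\[
\Sigma\cap(e,e+\eta)\subset\bigcup_i\,[e+h_i/2,\ e+Ch_i].
\]
\end{lemm}

In particular, $\Sigma$ has gaps that are arbitrarily long compared with the part of $\Sigma$ between them and $e$. This is why its thickness is zero.

\begin{cor}\label{ends}
Suppose that $(s-g,s)$ is disjoint from $\Sigma+\Sigma$ and that $[s,s+g]\subset\Sigma+\Sigma$, for some $g>0$. Then $s\in\{-\Lambda-1,\Lambda-1\}+\Sigma$.
\end{cor}

\begin{proof}
Let $\mathcal F=\Sigma\cap(s-\Sigma)$. Every $e\in\mathcal F$ satisfies $(e-g,e)\cap\Sigma=\emptyset$, so $\mathcal F$ is finite. It contains neither $\Lambda+1$ nor $1-\Lambda$, since such a point would be isolated in $\Sigma$. If the conclusion fails, then Lemma \ref{edge} applies to every point of $\mathcal F$.

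For small $\varepsilon>0$, write $s+\varepsilon=t+t'$ with $t,t'\in\Sigma$. By compactness, $(t,t')$ is arbitrarily close to a pair $(e,e')\in\mathcal F^2$ with $e+e'=s$ once $\varepsilon$ is small enough. Then $t\ge e$ and $t'\ge e'$, so one of $t-e$, $t'-e'$ lies in $[\varepsilon/2,\varepsilon]$. It follows that $\varepsilon\in[h_i/2,2Ch_i]$ for a term $h_i$ of one of finitely many sequences given by Lemma \ref{edge}.

On the logarithmic scale these intervals have bounded length. Each sequence has only $o(T)$ terms larger than $\exp(-T)$. So the intervals cannot cover all small $\varepsilon$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{edge}}

By Proposition \ref{basic}, $X_2(e)>0$ and $e$ is not of type I. Hence $X_n(e)>0$ and $\rho_n(e)>0$ for all $n\ge2$.

\smallskip
\noindent\textbf{The bands containing $e$.}
Choose $n_0\ge2$ so that all bands of level at least $n_0$ are shorter than $g$. Suppose that $n\ge n_0$ and that $e$ lies in a band $B_n$ of level $n$. The zero $c_n$ of $x_n$ in $B_n$ belongs to $\Sigma$, and so does the endpoint of $B_n$ where $x_n=2$. Both points differ from $e$, so both lie to its right. Thus $x_n$ increases on $B_n$ and $x_n(e)<0$. If instead $e\notin\sigma_n$, then $x_n(e)<-2$. In either case,
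\begin{equation}\label{neg}
X_n(e)>2\qquad(n\ge n_0).
\end{equation}

Let $n>n_0$ and $e\in B_n$. No $x_j$ with $j<n$ vanishes in the interior of $B_n$. Indeed, at such a zero we would have $x_n=2$ if $j\le n-2$, and $x_n\le-2$ by \eqref{rho} if $j=n-1$. Together with \eqref{neg}, this shows that $X_j\ge2$ on $B_n$ for $n_0\le j<n$. By \eqref{rho},
\[
x_{n-1}^2\ge4\rho_n\ge4\cdot2^{n-n_0}\rho_{n_0}\quad\text{on }B_n.
\]
The bands $B_n$ shrink to $e$, and $\rho_{n_0}(e)>0$. Therefore
\[
R_n:=\min_{B_n}|x_{n-1}|\longrightarrow\infty
\]
along the indices $n$ with $e\in\sigma_n$. In particular, $e\notin\sigma_{n-1}$ for all large such $n$. By \eqref{approx}, the large $n$ with $e\in\sigma_n$ are exactly those of one parity. From now on, $n$ is large and has this parity.

Define
\[
W_n=\{t\in B_n:|x_n(t)|\le1,\ X_{n+2}(t)\le4\}.
\]
A point $t\in\Sigma\cap B_n$ satisfies $X_{n+1}(t)\le4$ or $X_{n+2}(t)\le4$. If $|x_n(t)|\le1$, then $X_{n+1}(t)\ge R_n^2>4$, so $t\in W_n$. If $|x_n(t)|>1$, then $X_{n+1}(t)\le X_{n+2}(t)$, so $X_{n+1}(t)\le4$. Hence
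\begin{equation}\label{alt}
\Sigma\cap B_n\subset W_n\cup\{X_n\le4R_n^{-2}\}.
\end{equation}
By \eqref{neg}, $e\in W_n$. The two points of $B_n$ where $|x_n|=1$ satisfy $X_{n+2}>4$, so they are not in $B_{n+2}$. Since $B_{n+2}$ is an interval containing $e$, we obtain $B_{n+2}\subset W_n$.

\smallskip
\noindent\textbf{Length control.}
We claim that there are $\kappa_n>0$ and an absolute constant $C_1$ such that
\begin{equation}\label{parab}
\kappa_n(t-c_n)^2\le X_{n+2}(t)\le C_1\kappa_n(t-c_n)^2\quad(t\in W_n),
\end{equation}
and that
\begin{equation}\label{thin}
\diam W_n=o(|B_n|).
\end{equation}

The polynomial $x_n$ has no critical value in the disk $|x|<2$. So the inverse of $x_n|_{B_n}$ extends to a univalent function $\psi$ on this disk. Put $\ell=\psi'(0)>0$. Koebe's growth theorem gives
\begin{equation}\label{koebe}
\tfrac49\,\ell\,|x_n(t)|\le|t-c_n|\le4\ell\,|x_n(t)|\qquad\bigl(t\in I:=\psi([-1,1])\bigr).
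\end{equation}
In particular, $I\supset[c_n-\frac49\ell,c_n+\frac49\ell]$. On $I$ we have $X_{n+1}\ge R_n^2$, and hence $|x_n|\le2/R_n$ on $W_n$. Now \eqref{thin} follows from \eqref{koebe}.

By \eqref{X}, the polynomial $X_{n+1}$ has only real zeros. Thus $u=\log X_{n+1}$ is concave and positive on $I$. For $t\in W_n$, concavity and \eqref{koebe} give
\[
|u(t)-u(c_n)|\le\frac{9|t-c_n|}{4\ell}\,u(c_n)\le9\,|x_n(t)|\,u(c_n).
\]
Since $|x_n(t)|\le2/R_n$, this first shows that $u(t)\ge u(c_n)/2$. The inequality $x_n^2X_{n+1}\le4$ then improves the bound to $|x_n(t)|\le2\exp(-u(c_n)/4)$. As $u(c_n)\to\infty$, we conclude that $|u(t)-u(c_n)|\le1$ on $W_n$. Because $X_{n+2}=x_n^2\exp(u)$, the estimate \eqref{parab} follows from \eqref{koebe}.

\smallskip
\noindent\textbf{The sequence of scales.}
By \eqref{parab}, $c_n$ is the only zero of $X_{n+2}$ in $W_n$, so it is the right endpoint of $B_{n+2}$. Put $h_n=c_n-e$. From \eqref{neg} and \eqref{parab} we get $C_1\kappa_nh_n^2\ge2$, and therefore
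\begin{equation}\label{hn}
(t-c_n)^2\le\tfrac12C_1X_{n+2}(t)\,h_n^2\qquad(t\in W_n).
\end{equation}
Thus $W_n\subset[e-Ch_n,e+Ch_n]$ for an absolute constant $C$. By \eqref{thin},
\[
h_{n+2}\le\diam W_{n+2}=o(|B_{n+2}|)=o(h_n).
\]

Finally, let $t\in\Sigma$ with $t>e$ be close to $e$. We have $[e,c_n]\subset B_{n+2}\subset W_n$, and the sets $W_n$ shrink to $e$. So $t\in W_n\setminus W_{n+2}$ for some large $n$, and $t-e\le Ch_n$. If $t\ge c_n$, then $t-e\ge h_n$. If $t<c_n$, then $t\in B_{n+2}$, and \eqref{alt} gives $X_{n+2}(t)\le4R_{n+2}^{-2}$. In that case \eqref{hn} shows that $c_n-t\le h_n/2$. In both cases $t-e\in[h_n/2,Ch_n]$. Relabelling the $h_n$ proves the lemma. \qed

\section{Intervals and gaps in the spectrum}

\begin{proof}[Proof of Theorem \ref{main}]
For $j=1,2$, let $e_j\in\Sigma_{\lambda_j}$ be of type I, and let $\gamma^j$ be the curve given by Lemma \ref{germ}. Choose $M$ so that both speeds lie in $[M^{-1},M]$ near $t=0$.

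Let $J=[-2^{-k-1},2^{-k-1}]$. As $k\to\infty$, the deviations of $\gamma^1,\gamma^2$ tend to zero uniformly on $J$. By Lemma \ref{zoom}, we can fix $k$ so large that on $J$
\[
D^j_k\le\delta(8M),\qquad \frac{2^k}{2M}\le|\dot\theta^j_k|\le2M\,2^k\qquad(j=1,2).
\]

Suppose that $|E-e_1-e_2|\le2^{-k-2}$. For $s\in[0,1]$, put
\[
t_1(s)=2^{-k-2}s,\qquad t_2(s)=E-e_1-e_2-t_1(s).
\]
Both functions take values in $J$. The curves $\gamma^j_k\circ t_j$ satisfy the assumptions of Proposition \ref{pair} with $8M$ in place of $M$. By Lemma \ref{member}, every $s\in\mathcal T$ gives points $e_j+t_j(s)\in\Sigma_{\lambda_j}$ whose sum is $E$. Hence $\Sigma_{\lambda_1}\cap(E-\Sigma_{\lambda_2})$ has dimension one for all $E$ in a neighborhood of $e_1+e_2$.

The points $e_1+e_2$ are dense in $\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$ by Proposition \ref{basic}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
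By Proposition \ref{basic}, the sum is symmetric, lies in the stated interval, and contains its endpoints. It suffices to treat $0\le E<\Lambda_1+\Lambda_2+2$. We may assume that $\Lambda_j\le1.01$. All constants implied by $\asymp$ below are absolute.

For one coupling $\lambda$ and $t\in\Omega$, equations \eqref{z} and \eqref{rho} give $z_2(t)=\Lambda e^{i\alpha}$, where $\alpha\in[0,\pi]$ and
\[
2\Lambda\cos\alpha=t^2-\Lambda^2-1.
\]
Thus $|d\alpha/dt|=2|t|/\sqrt{X_2(t)}$. Put $u=\Lambda+1-|t|$. By \eqref{X},
\begin{equation}\label{alpha}
|d\alpha/du|\asymp u^{-1/2},\qquad \alpha\asymp u^{1/2}\qquad(0<u\le7/4).
\end{equation}

We choose a path $E_1(s)+E_2(s)=E$, $s\in[0,1]$, and a number $h>0$ as follows.
\begin{itemize}
\item If $E\le3/2$, take $h=1$ and $E_1(s)=1.8+s/10$.
\item If $E>3/2$, take $h=\Lambda_1+\Lambda_2+2-E$ and $E_1(s)=\Lambda_1+1-h(1+s)/3$.
\end{itemize}
In both cases, $u_j=\Lambda_j+1-|E_j|$ satisfies $0<u_j\le7/4$, $u_j\asymp h$ and $|\dot u_j|\asymp h$. By \eqref{alpha}, the corresponding angles satisfy $\alpha_j\asymp\sqrt h$ and $|\dot\alpha_j|\asymp\sqrt h$.

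Let $k\ge0$ be the largest integer such that $\alpha_1,\alpha_2\le\pi2^{-k}$ on $[0,1]$. Then $2^k\sqrt h\asymp1$. The curve $\gamma^j(t)=(\pi t,\lambda_j^2)$ on $[0,2^{-k}]$ has deviation $\lambda_j^2$, so Lemma \ref{zoom} applies to it when $\lambda_j$ is small. We find that the curves
\[
s\mapsto\gamma^j_k\bigl(\alpha_j(s)/\pi\bigr)
\]
have speeds $\asymp1$ and deviations at most $A(\pi)\lambda_j^2$. These curves represent $z_{k+2}(E_j(s))$. For $|\lambda_1|,|\lambda_2|$ below an absolute constant, Proposition \ref{pair} and Lemma \ref{member} give an $s$ with $E_j(s)\in\Sigma_{\lambda_j}$ for $j=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We may take $\lambda\ge\sqrt3$, so that $\Lambda\ge2$. Let $[s,s']$ be an isolated component of $\Sigma+\Sigma$. By Theorem \ref{main}, $s<s'$. Corollary \ref{ends} and the inclusion $\Sigma\subset\Omega$ show that $s\in[c-2,c]$ for some $c\in\{0,\pm2\Lambda\}$. By symmetry, $s'\in[c',c'+2]$ for some $c'\in\{0,\pm2\Lambda\}$. If $c'<c$, then $s'\le c'+2\le c-2\le s$, which is impossible. Hence $s\le c\le c'\le s'$, and the first assertion follows.

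Next we exhibit a component that contains none of $0,\pm2\Lambda$. On $\sigma_2$ we have $|x_1|\ge2\lambda$. So every $E\in\Sigma\subset\sigma_1\cup\sigma_2$ satisfies $x_1(E)\le2$ or $x_1(E)\ge2\lambda$. This means that $\Sigma$ misses $(\beta_-,\beta_+)$, where
\[
\beta_-=\sqrt{\lambda^2+4},\qquad \beta_+=\sqrt{\lambda^2+2\lambda+2}.
\]
For $\lambda\ge\sqrt3$,
\[
\Lambda+1-\beta_+=\frac{2(\Lambda-\lambda)}{\Lambda+1+\beta_+}<\frac1{2\lambda(\lambda+1)}<\frac{\lambda-1}{\lambda+2}<\beta_+-\beta_-.
\]
Thus $(\Lambda+1+\beta_-,2\beta_+)$ is a nonempty interval disjoint from $\Sigma+\Sigma$. The component of $2\Lambda+2$ therefore lies in $[2\beta_+,\infty)$, and $2\beta_+>2\Lambda$.

Remove the isolated components. The remaining set is nonempty and compact, and it has no isolated component. By Theorem \ref{main}, it is the closure of its interior. Its components form a nonempty compact Hausdorff space without isolated points, so there are uncountably many of them.
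\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
First consider one operator $H=-d^2/d\xi^2+V$ with a Thue--Morse potential, and put $\ell=\ell_a+\ell_b$. Let $x_n(E)$ again be the trace of the transfer matrix over $\tau^n(a)$. The recursion \eqref{rec} is an identity for products in $\mathrm{SL}(2,\R)$, so it remains valid. Consequently \eqref{z} and \eqref{Phi} are valid wherever $x_2\le2$.

We check that $E\in\sigma(H)$ whenever $(x_n(E))$ is bounded. Suppose $E\notin\sigma(H)$. Take a nonzero solution $\phi$ of $-\phi''+V\phi=E\phi$ that is square integrable at $+\infty$, and put $\mathbf v(\xi)=(\phi(\xi),\phi'(\xi))$. Since $V$ is bounded, $\|\mathbf v(\xi)\|^2$ is uniformly comparable to $\int_\xi^{\xi+1}\phi^2$. Multiply $\phi$ by a smooth cutoff that rises from $0$ to $1$ on $[\xi,\xi+1]$. The boundedness of $(H-E)^{-1}$ then gives
\[
\int_{\xi+1}^\infty\phi^2\le C\int_\xi^{\xi+1}\phi^2\qquad(\xi\in\R).
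\]
Iterating, we obtain $\|\mathbf v(\xi+T)\|\le C'\exp(-cT)\|\mathbf v(\xi)\|$ for all $\xi$ and all $T\ge0$, with $c>0$. The word $\tau^n(a)\tau^n(a)$ occurs in $w$. If it starts at $\xi$ and $T=2^{n-1}\ell$, then the Cayley--Hamilton theorem gives
\[
\mathbf v(\xi+2T)-x_n(E)\,\mathbf v(\xi+T)+\mathbf v(\xi)=0.
\]
Hence $|x_n(E)|\to\infty$, as required. In particular, $E\in\sigma(H)$ whenever $x_2(E)\le2$ and $|z_n(E)|\to1$.

The usual high energy asymptotics of transfer matrices give
\[
x_1(k^2)=2\cos\ell k+O(1/|k|),\qquad x_2(k^2)=2\cos2\ell k+O(1/|k|)
\]
uniformly for $|\operatorname{Im}k|\le1$. By Cauchy's estimate, these formulas may be differentiated on the real axis. Fix $\eta>0$. On the set of large real $k$ with $|\sin\ell k|\ge\eta$, we obtain
\[
z_2(k^2)=\cos\ell k+i|\sin\ell k|+O(1/k)
\]
in the $C^1$ sense. There $k\mapsto z_2(k^2)$ is a curve with speed $\ell+O(1/k)$ and deviation $O(1/k)$.

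Now let $\ell_1,\ell_2$ be the values of $\ell$ for $V_1,V_2$. For large $E$ and $s\in[0,1]$, put
\[
k_1=\sqrt{E/2}+s,\qquad k_2=\sqrt{E-k_1^2}.
\]
Then $k_2=\sqrt{E/2}-s+O(E^{-1/2})$ in the $C^1$ sense. The functions $\sin\bigl(\ell_1(\sqrt{E/2}+s)\bigr)$ and $\sin\bigl(\ell_2(\sqrt{E/2}-s)\bigr)$ have a bounded number of zeros in $[0,1]$. So there is $\eta>0$, independent of large $E$, and an interval of parameters $s$ of length $\eta$ on which $|\sin\ell_jk_j|\ge\eta$ for $j=1,2$.

Rescale this interval to $[0,1]$. We get two curves whose speeds lie in a fixed range $[M^{-1},M]$ and whose deviations are $O(E^{-1/2})$. For all large $E$, Proposition \ref{pair} yields a parameter at which $k_j^2$ belongs to the spectrum of $-d^2/d\xi^2+V_j$ for $j=1,2$. Thus $E=k_1^2+k_2^2$ belongs to the spectrum of the two-dimensional operator.
\end{proof}

\end{document}
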